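\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Identification of the backbone of a random stick network using an inward walk algorithm, and the strength of its dead ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact algorithm for the geometrical backbone of a network of randomly deposited sticks. Let $\lambda$ be the mean number of crossings per stick. As $\lambda\to\infty$, the algorithm visits on average at most $4+o(1)$ edges per stick, whereas the modified wall follower algorithm visits about $\lambda$. Its expected running time is linear in the number of sticks, which is optimal. We also prove that (i) the strength of the percolation cluster is $1-e^{-\lambda}[1+O(\lambda^{-2})]$; (ii) the dead ends other than the simplest ones have strength $e^{-\lambda}[2\pi\ln\ln\lambda+\kappa+o(1)]/\ln\lambda$, where $\kappa=8+2\pi^2+2\pi\ln(2/\pi)$.
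\end{abstract}

\section{Introduction}

A film of conductive sticks on an insulating substrate conducts once a cluster of sticks joins the electrodes~\cite{Stauffer}. Current can flow only in the geometrical backbone, the union of the simple paths between the electrodes. We call all other edges dead ends. The simplest dead ends are the edges incident to a vertex of degree one.

The current-carrying edges can be found by solving Kirchhoff's equations~\cite{Li}, and the geometrical backbone by searching the graph~\cite{Tarjan,Roux,Grassberger,Moukarzel,Yin}. Akhunzhanov, Eserkepov and Tarasevich~\cite{AET} proposed a modified wall follower algorithm that can leave some edges unvisited. It still marks every backbone edge, and the saving decreases as the network becomes denser~\cite{TAEU}.

The simulations in Refs.~\cite{AET,TAEU} indicate that, in a dense network, almost every stick belongs to the percolation cluster and almost every dead end is a simplest one. The available analytical estimate of the backbone, due to Kumar, Vidhyadhiraja and Kulkarni~\cite{Kumar}, discards only the simplest dead ends. To our knowledge, its error has not been determined. Finite clusters at high density have been studied rigorously for the random connection model~\cite{Penrose91}, for balls~\cite{Alexander}, and for sticks with two or three orientations~\cite{Roy}. Those results do not cover dead ends.

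In this paper, we present an exact algorithm that visits a vanishing fraction of the edges of a dense network, and we find the error of the analytical estimate to two terms. The plan of first locating a giant component and then examining only what lies outside it goes back to Karp and Tarjan's algorithms for random graphs~\cite{Karp}. Coarse graining, and the use of the leftmost and rightmost particles of a cluster to exhibit an empty region, are standard in continuum percolation~\cite{Penrose03}.

Section~\ref{sec:alg} describes the model and the algorithm. Section~\ref{sec:res} derives the strengths of the cluster and of its dead ends. Section~\ref{sec:con} summarizes the results.

\section{Inward walk algorithm}\label{sec:alg}

\subsection{Model}

The sticks have unit length and zero width. Their centers form a Poisson process of number density $n$, and their directions are independent and uniform. Let $\nu$ be the intensity measure of the sticks, let $[K]$ be the set of sticks that meet a set $K$, and put $\lambda=2n/\pi$. The letters $c,C$ denote positive absolute constants that may change from line to line.

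A stick that crosses a segment of direction $\varphi$ is specified by the position $s$ of the crossing, its own direction $\theta\in(0,\pi)$, and the length $t\in(0,1)$ of one of its two parts. In these coordinates,
\begin{equation}\label{eq:nu}
d\nu=\tfrac{\lambda}{2}\,|\sin(\theta-\varphi)|\,ds\,d\theta\,dt .
\end{equation}
Thus the crossings on a segment form a Poisson process of rate $\lambda$, with independent uniform values of $t$. We use the Mecke formula~\cite{Last}: the expectation of a sum over $j$-tuples of distinct sticks is the $\nu^j$-integral of the expected summand, with these $j$ sticks added to the process. In particular, a \emph{typical} stick is a stick added to the process.

As in Ref.~\cite{AET}, the sample is an $L\times L$ torus cut along $x=0$, and the two borders are buses. We take an integer $L\ge3$ and write $N=nL^2$ for the mean number of sticks. Contracting the buses to terminals $V_{\rm in},V_{\rm out}$ gives a graph $G$ whose other vertices are the crossings and the two free ends of each stick. The input consists of the coordinates of the sticks and the ordered list of vertices on each stick. We assume general position, which holds almost surely.

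A \emph{block} is a maximal 2-connected subgraph or a bridge. Two edges lie in one block if and only if they lie on a common cycle, and a simple path between two vertices of a block stays in that block~\cite{Diestel}. Add an edge $V_{\rm in}V_{\rm out}$ to $G$ and let $\mathcal B$ be its block. The backbone consists of the other edges of $\mathcal B$.

\subsection{Frames}

Divide the sample into square cells of side $1/20$. Let $Q^+$ be the $3\times3$ array of cells centered at a cell $Q$. Its diameter is less than $1/4$. The two outer rows and the two outer columns of $Q^+$ are four rectangles. Call $Q$ \emph{good} if each rectangle contains the center of a stick that meets both of its short sides, and \emph{bad} otherwise.

Four such sticks bound a quadrilateral in $Q^+$ that surrounds $Q$. We call it the \emph{frame} of $Q$. If $Q$ touches a bus, we keep the part of the quadrilateral on the side of $Q$ and close it through the terminal. In both cases the frame is a cycle of $G$.

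\begin{lemma}\label{lem:frame}
(a) Let $Q$ be good, and let $p\in Q$ lie in the middle half of a stick $S$. Then the edges of $S$ that contain $p$ belong to the block of the frame of $Q$.
(b) The frames of two good cells with a common side (not on a bus) lie in one block.
\end{lemma}

\begin{proof}
(a) The stick $S$ leaves $Q^+$ in both directions from $p$. It therefore contains a path through $p$ between two distinct vertices of the frame.

(b) One side of the frame of the first cell $Q$ passes through a point $p$ of the second cell. The center of the corresponding stick is in $Q^+$, so $p$ is in its middle half. By (a), the first frame has an edge in the block of the second.
\end{proof}

Paths and clusters of cells refer to adjacency along sides. The term $*$-connected also allows corner contacts. A good cell is \emph{linked} if paths of good cells join it to both buses. A vertex is \emph{certified} if it is a terminal, or if it is a crossing that lies in a linked cell and in the middle half of at least one of its two sticks. By Lemma~\ref{lem:frame}, the frames in a cluster of linked cells lie in one block that contains both terminals. Consequently,
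\begin{equation}\label{eq:cert}
\text{every certified vertex belongs to }\mathcal B .
\end{equation}

A cell is bad with probability at most $4e^{-c\lambda}$. Cells whose arrays $Q^+$ do not overlap are independent, so any $m$ cells include at least $m/25$ independent ones. At most $C^m$ $*$-connected sets of $m$ cells lie within $m$ cells of a given cell. Hence, for large $\lambda$ and any $m_0\ge1$,
\begin{equation}\label{eq:peierls}
\mathbb P\Bigl(\begin{array}{c}\text{for some $m\ge m_0$, a $*$-connected set of $m$ bad cells}\\ \text{lies within $m$ cells of a given cell}\end{array}\Bigr)\le e^{-c\lambda m_0}.
\end{equation}

Regard the cells as a planar square array. If good cells do not join $Q$ to a given bus, planar duality~\cite{Kesten} provides a $*$-connected set of bad cells that meets every path from $Q$ to that bus. If this set has $m$ cells, then either $m\ge20L$ or its bounding box contains $Q$. In both cases \eqref{eq:peierls} applies. Therefore, uniformly in $L$,
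\begin{equation}\label{eq:linked}
\mathbb P(Q\text{ is not linked})\le Ce^{-c\lambda}.
\end{equation}

\subsection{The algorithm and its cost}

\begin{algorithmic}[1]
\Function{DeadEnds}{$G$}
\State mark the good cells in one pass over the sticks
\State find the linked cells by a search of the array of cells
\For{each free end of each stick}
\State walk along the stick to the first certified vertex or the other free end
\EndFor
\State $H\gets$ the graph formed by the visited edges
\State add an edge $q_1q_2$, and join $q_1$ and $q_2$ to every certified vertex of $H$
\State find the block of $q_1q_2$ by Tarjan's linear-time algorithm~\cite{Tarjan}
\State \Return the visited edges outside this block
\EndFunction
\end{algorithmic}

\begin{theorem}\label{th:alg}
The algorithm returns exactly the edges outside the backbone. For all $\lambda\ge1$ and $L\ge3$, it visits on average at most $(4+Ce^{-c\lambda})N$ edges, and its expected running time is $O(N)$. If only the coordinates of the sticks are given, the same output can be found in expected time $O(N\sqrt\lambda)$.
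\end{theorem}

\begin{proof}
\emph{Correctness.} Each unvisited edge lies on a stick between two distinct certified vertices. By \eqref{eq:cert}, it is in the backbone. Declare the endpoints of the unvisited edges \emph{covered}.

A visited edge $e$ is in the block of $q_1q_2$ if and only if it lies on a simple path in $H$ between two distinct certified vertices. Such a path lies in $\mathcal B$, by \eqref{eq:cert}.

For the converse, one more convention is needed. A walk along one stick may pass a crossing that is covered on the other stick. In line~8 we therefore count as certified every vertex of $H$ that is incident to an unvisited edge. This takes constant time per vertex, since crossings have degree four. These vertices belong to $\mathcal B$, so the preceding paragraph remains valid. Now let $e$ lie on a simple path between the terminals. Follow this path from $e$ in both directions to the first vertices that are certified or covered. The resulting path uses only visited edges, so $e$ is in the block of $q_1q_2$.

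\emph{Cost.} By \eqref{eq:nu}, each crossing on a typical stick $S$ lies in the middle half of the other stick independently with probability $1/2$. Starting from a free end, the mean number of edges up to the first such crossing is at most $2$. If all cells met by $S$ are linked, the walk has stopped by then.

Adding $S$ cannot unlink a cell, so the opposite event has probability at most $Ce^{-c\lambda}$, by \eqref{eq:linked}. The number of edges on $S$ has second moment $O(\lambda^2)$. By the Cauchy--Schwarz inequality, this event contributes at most $Ce^{-c\lambda}$ visits, with new constants. Lines 2--3 take expected time $O(N+L^2)=O(N)$, and the remaining lines are linear in the number of visits.

\emph{Coordinates only.} Take a grid of mesh comparable to $\lambda^{-1/2}$, and register each stick in the $O(\sqrt\lambda)$ squares that it meets. For each free end, test the sticks registered in the $O(1)$ squares that cover the initial piece of length $\lambda^{-1/2}$. Their mean number is $O(\sqrt\lambda)$. One pass finds the first certified vertex. A second pass collects the earlier crossings, whose number has bounded second moment, and these are sorted.

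With probability at most $Ce^{-c\sqrt\lambda}$, the piece contains no certified vertex. We then compute and sort all crossings of the stick. This cost has second moment polynomial in $\lambda$, so it contributes $O(1)$ on average. Finally, crossings are labeled by pairs of sticks and matched by radix sort. A crossing is covered exactly when fewer than four visited edges meet it, so the full graph is not needed.
\end{proof}

Every stick carries a simplest dead end, so listing the dead ends takes time at least of order $N$. The first time bound is therefore optimal. The graph has at least $(\lambda+1)N$ edges on average, and the unvisited ones all lie in the backbone. An algorithm that traverses the backbone, as the wall follower does, must thus visit at least $(\lambda-3-o(1))N$ edges.

\section{Results}\label{sec:res}

We now work in the whole plane and write $X$ for the union of the sticks. The backbone consists of the edges that lie on doubly infinite simple paths. The \emph{strength} of a set of edges is its mean length per unit area divided by $n$. Equivalently, it is the probability that a uniform point of a typical stick belongs to the set.

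An edge is \emph{inner} if both of its ends are crossings. The inner edges have strength
\begin{equation}\label{eq:Pa}
P_{\rm a}=\int_0^1(1-e^{-\lambda x})(1-e^{-\lambda(1-x)})\,dx=1-\frac2\lambda+\Bigl(1+\frac2\lambda\Bigr)e^{-\lambda}.
\end{equation}
This is the estimate of Ref.~\cite{Kumar}. Let $P_\infty$ be the strength of the unbounded clusters and $P_{\rm b}$ that of the backbone. Let $P_2$ be the strength of what remains of the unbounded clusters after repeated removal of simplest dead ends. This remainder, the 2-core, was used as the backbone in the simulations of Ref.~\cite{Kumar}; see Ref.~\cite{TAEU}.

\begin{theorem}\label{th:main}
Let $\kappa=8+2\pi^2+2\pi\ln(2/\pi)$. As $\lambda\to\infty$,
\begin{align}
1-P_\infty&=e^{-\lambda}\bigl[1+O(\lambda^{-2})\bigr],\label{eq:r1}\\
P_{\rm a}-P_{\rm b}&=\frac{e^{-\lambda}}{\ln\lambda}\bigl[2\pi\ln\ln\lambda+\kappa+o(1)\bigr],\label{eq:r2}\\
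P_2-P_{\rm b}&=\frac{e^{-\lambda}}{\ln\lambda}\bigl[8+2\pi^2+o(1)\bigr].\label{eq:r3}
\end{align}
\end{theorem}

The proof shows that only two kinds of dead ends matter and then computes their strengths. Throughout, $\lambda$ is large and $\Lambda=\ln\lambda$.

\subsection{Finite clusters}

Let $d(T,T')$ be the distance between the centers of two sticks plus the angle between them. Let $\Delta(\W)$ be the $d$-diameter of a set $\W$ of sticks.

\begin{lemma}\label{lem:void}
Every finite nonempty set $\W$ of sticks has members $T_1,\dots,T_6$, not necessarily distinct, that determine a set $Z\subset[T_1\cup\dots\cup T_6]$ disjoint from $\W$ with
\[
\nu(Z)\ge\lambda\bigl(1+c\min\{\Delta(\W),1\}\bigr).
\]
\end{lemma}

\begin{proof}
Let $T_1,T_2,T_3,T_4$ have the leftmost, rightmost, highest and lowest centers. Let $T_5,T_6$ form the largest angle $\alpha\le\pi/2$. Let $\Pi$ be the bounding rectangle of the centers and $\delta$ its longer side, say the horizontal one. Take for $Z$ the sticks that meet some $T_i$ and have centers outside $\Pi$.

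By central symmetry, the sticks of $[T_1]$ centered to the left of $\Pi$ have measure $\lambda/2$. So do the sticks of $[T_2]$ centered to the right of $\Pi$. A stick crosses $T_3$ if its center is within $1/8$ of the center of $T_3$ and their angle is at least $\pi/4$. Such sticks centered directly above $\Pi$ have measure at least $c\lambda\min\{\delta,1\}$. Hence
\[
\nu(Z)\ge\lambda(1+c\min\{\delta,1\}).
\]
Comparing $[T_5]$ and $[T_6]$ direction by direction also gives
\[
\nu(Z)+n\delta^2\ge\frac\lambda2\int_0^\pi\max\{|\sin\theta|,|\sin(\theta-\alpha)|\}\,d\theta=\lambda\Bigl(\cos\frac\alpha2+\sin\frac\alpha2\Bigr)\ge\lambda(1+c\alpha).
\]
Use the first bound if $\delta\ge1$ or $\alpha\le C\delta$, with $C$ large, and the second otherwise. Since $\Delta(\W)\le2\delta+\alpha$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $S_0$ be a typical stick centered at the origin. There are constants $R,C_0$ such that, with $\rho=C_0\Lambda/\lambda$, both of the following hold outside an event of probability $O(\lambda^{-3}e^{-\lambda})$.

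(a) Every bounded component of $X$, or of $X\setminus\{v\}$ for any vertex $v$, that meets $S_0$ has diameter at most $R$.

(b) Every nonempty set $\W$ of sticks centered within distance $R+1$ of the origin and met by at most two other sticks has $\Delta(\W)\le\rho$.
\end{lemma}

\begin{proof}
(a) Define good cells without using $S_0$. Let $D$ be such a component, of diameter greater than $R\ge1$. It meets the frame of every good cell that it meets. By Lemma~\ref{lem:frame}, the frames of an infinite good cluster lie in an unbounded block, and this block stays connected when $v$ is removed. Thus $D$ meets no infinite good cluster.

Take the cells that meet $D$, the good clusters containing any of them, and the neighbors of these clusters. The outer rim of this finite connected set is $*$-connected and consists of bad cells. Its bounding box contains $D$, so it has at least $R$ cells. By \eqref{eq:peierls}, the probability is at most $Ce^{-c\lambda R}$, which suffices for large $R$.

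(b) If $\Delta(\W)>\rho$, Lemma~\ref{lem:void} gives a set $Z$ with $\nu(Z)\ge\lambda+cC_0\Lambda$ that contains at most two sticks of the process. Each $T_i$ either is $S_0$ or ranges over a set of measure $O(\lambda)$. The Mecke formula bounds the probability by $C\lambda^{6}\cdot\lambda^{2}e^{-\lambda-cC_0\Lambda}$. Take $C_0$ large.
\end{proof}

Put $U(T)=\{T':d(T,T')\le\rho\}$, so that $\nu(U(T))=O(\lambda^{-2}\Lambda^3)$.

\begin{proof}[Proof of \eqref{eq:r1}]
The stick $S_0$ is isolated with probability $e^{-\lambda}$. Suppose that its cluster is finite and contains another stick $T$. Outside the exceptional event of Lemma~\ref{lem:reg}, the cluster lies in $U=U(S_0)$, so $[S_0\cup T]\setminus U$ is empty of sticks. Lemma~\ref{lem:void}, applied to $\{S_0,T\}$, bounds the probability by
\[
e^{\nu(U)}\int_U e^{-\lambda-c\lambda d(S_0,T)}\,\nu(dT)=O(\lambda\cdot\lambda^{-3}e^{-\lambda}).\qedhere
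\]
\end{proof}

In particular, the inner edges of finite clusters have strength $O(\lambda^{-2}e^{-\lambda})$. Hence \eqref{eq:r2} also holds when only the inner edges of the percolation cluster are counted, as in Ref.~\cite{AET}.

\subsection{Two kinds of dead ends}

A crossing splits each of its sticks into two \emph{half-sticks}. We distinguish two kinds of inner edges.
\begin{itemize}
\item \emph{Stem.} A stick $T$ has exactly one crossing, and it is an outermost crossing of a stick $S$. The inner edge of $S$ ending there is a stem.
\item \emph{Triangle.} Sticks $S,S'$ cross at $v$, and a stick $T$ crosses both of them and nothing else. The two half-sticks that start at $v$ and cross $T$ have no further crossings. The three inner edges bounded by these crossings form a triangle.
\end{itemize}
Neither kind belongs to the backbone. Repeated removal of simplest dead ends deletes stems but never triangles, so the two kinds are disjoint.

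Let $P_{\rm s}$ and $P_{\rm t}$ be their strengths, each edge being counted once for every admissible choice of $T$. An edge is counted at most three times. It is counted more than once only if its whole cluster consists of three sticks.

\begin{lemma}\label{lem:red}
With errors $O(\lambda^{-1}\Lambda^5e^{-\lambda})$, we have $P_{\rm a}-P_{\rm b}=P_{\rm s}+P_{\rm t}$ and $P_2-P_{\rm b}=P_{\rm t}$.
\end{lemma}

\begin{proof}
Finite clusters and the exceptional event of Lemma~\ref{lem:reg} are within the error. Let $x\in S_0$ lie on an inner edge of an unbounded cluster, outside the backbone. By Menger's theorem, there is a crossing $v=S\cap S'$ such that the component $D$ of $X\setminus\{v\}$ containing $x$ is bounded.

Let $\W$ be the set of sticks other than $S,S'$ that meet $D$. They are contained in $D$, and no outside stick except $S,S'$ meets them. The edge of $x$ has an endpoint other than $v$, so $\W$ is nonempty, and $S_0$ belongs to $\W$ or meets one of its members. If $\W=\{T\}$, the edge of $x$ is a stem or a side of a triangle, according to whether $T$ meets one or both of $S,S'$.

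It remains to bound the fraction of sticks that belong to or meet such a set $\W$ with $|\W|\ge2$ and $\Delta(\W)\le\rho$. Let $\mathcal O\subset\{S,S'\}$ consist of the outside sticks that meet $\W$. Every stick to be counted lies in $\{T\}\cup\mathcal O$ for some $T\in\W$. It therefore suffices to bound the mean number of possible sets $\mathcal O$ for a typical stick $T$.

Given $T$ and $\mathcal O$, the rest of the process must have a stick in $U(T)$ and none in $[T]\setminus U(T)$. This has probability $O(\lambda^{-2}\Lambda^3e^{-\lambda})$. Each member of $\mathcal O$ ranges over a set of measure $O(\lambda)$, so the cases $|\mathcal O|\le1$ are within the error.

If $\mathcal O=\{S,S'\}$, then $D$ contains a half-stick $J$ of $S$ that comes within distance $\rho$ of $T$. The rest of the process has no stick in $[J]\setminus U(T)$ either. Let $k$ be the distance from the free end of $J$ to the line of $T$, and suppose that $k>\lambda^{-1/2}\Lambda$. A piece of $J$ of length $k/2$ is at distance at least $k/2$ from that line. By \eqref{eq:nu}, a stick crossing this piece misses the line with probability at least $k/2$. Thus $\nu([J]\setminus[T])\ge\lambda k^2/4\ge\Lambda^2/4$, and the extra factor $e^{-\Lambda^2/4}$ makes this case negligible. The same applies to $S'$.

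Otherwise, both $S$ and $S'$ have an end within $\lambda^{-1/2}\Lambda$ of the line of $T$. Each then ranges over a set of measure $O(\lambda^{1/2}\Lambda)$. This case contributes $O(\lambda\Lambda^2\cdot\lambda^{-2}\Lambda^3e^{-\lambda})$.
\end{proof}

\subsection{Stems}

Place $T$ on the horizontal axis. Let $S$ cross it at distance $a$ from its left end, at angle $\varphi$. Put $\sigma=\sin\varphi$ and $b=\min\{a,1-a\}$.

Consider the sticks that cross $S$ within distance $u$ of $T\cap S$, above the axis. Let $\lambda g(u)$ be the measure of those that miss $T$, and $\lambda g_0(u)$ the measure of those that miss the whole axis. By \eqref{eq:nu},
\begin{align*}
g_0'(s)&=\frac12\int_0^\pi|\sin(\theta-\varphi)|\min\Bigl\{1,\frac{s\sigma}{\sin\theta}\Bigr\}d\theta\\
&=\frac{s\sigma}2\bigl[(\pi-2\varphi)\cos\varphi+2\sigma+2\sigma\ln(1/s)\bigr].
\end{align*}
To evaluate the integral, split it at $\arcsin(s\sigma)$, $\varphi$ and $\pi-\arcsin(s\sigma)$. The two outer parts together give the term $2\sigma$. Consequently,
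\begin{equation}\label{eq:g0}
g(u)\ge g_0(u)=\frac{\sigma u^2}{4}\bigl[(\pi-2\varphi)\cos\varphi+\sigma\bigl(3+2\ln(1/u)\bigr)\bigr]\ge\frac{\sigma u^2}2 ,
\end{equation}
where the last inequality follows from $g_0'(s)\ge s\sigma$.

For $s\le b/2$, a stick can meet the axis outside $T$ only if $|\tan\theta|\le2s\sigma/b$. For these directions, $|\sin(\theta-\varphi)|\le2\sigma$. Hence $g'(s)-g_0'(s)\le4s\sigma^2/b$, and
\begin{equation}\label{eq:g}
g(u)-g_0(u)\le2\sigma^2u^2/b\qquad(u\le b/2).
\end{equation}
The corresponding function $\tilde g$ below the axis is obtained by replacing $a$ with $1-a$. It also satisfies \eqref{eq:g0} and \eqref{eq:g}.

Let $u$ be the length of $S$ below the axis. The point of $S$ at distance $w$ above the crossing lies on a stem belonging to $T$ exactly when two conditions hold. No other stick meets $T$ or the part of $S$ below this point, and some stick meets $S$ above it. Counting both sides of the axis, the Mecke formula gives
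\begin{equation}\label{eq:Ps}
e^\lambda P_{\rm s}=\lambda\int_0^1\!da\int_0^\pi\!\sigma\,d\varphi\iint_{\substack{u,w>0\\u+w<1}}e^{-\lambda\tilde g(u)}\bigl[e^{-\lambda g(w)}-e^{-\lambda g(1-u)}\bigr]du\,dw .
\end{equation}
By \eqref{eq:g0}, $\tilde g(u)+g(1-u)\ge\sigma/8$. The subtracted term therefore contributes at most $\lambda\int\sigma e^{-\lambda\sigma/8}d\varphi=O(1/\lambda)$. Also by \eqref{eq:g0}, the remaining double integral is $O(1/(\lambda\sigma))$, so the angles with $\sigma<\Lambda^{-2}$ contribute $O(\Lambda^{-2})$.

Let $\sigma\ge\Lambda^{-2}$ and $b\ge\Lambda^{-1/2}$. On the interval $\Lambda^{-2}\le u\sqrt\lambda\le\Lambda^2$ we have $2\ln(1/u)=\Lambda+O(\ln\Lambda)$. Since $(\pi-2\varphi)\cos\varphi=\pi+O(\sigma)$, equations \eqref{eq:g0} and \eqref{eq:g} give
\[
g(u),\ \tilde g(u)=\tfrac14\sigma(\pi+\Lambda\sigma)u^2\,[1+O(\Lambda^{-1/2})].
\]
By \eqref{eq:g0}, the values of $u$ outside this interval contribute $O(\lambda^{-1/2}\Lambda^{-2})$ to $\int e^{-\lambda g}du$. This is a relative error $O(\Lambda^{-3/2})$. The double integral is thus a product of two Gaussian integrals, equal to
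\[
\frac{\pi}{\lambda\sigma(\pi+\Lambda\sigma)}\,[1+O(\Lambda^{-1/2})].
\]
For $b<\Lambda^{-1/2}$, the same expression is an upper bound, because $g,\tilde g\ge g_0$. These values of $a$ have measure $2\Lambda^{-1/2}$.

Finally, $\int_0^\pi d\varphi/(\varepsilon+\sin\varphi)=2(1-\varepsilon^2)^{-1/2}\operatorname{arcosh}(1/\varepsilon)$ for $0<\varepsilon<1$. Taking $\varepsilon=\pi/\Lambda$, we obtain
\begin{align}
e^\lambda P_{\rm s}&=[1+O(\Lambda^{-1/2})]\int_0^\pi\frac{\pi\,d\varphi}{\pi+\Lambda\sin\varphi}+O(\Lambda^{-2})\notag\\
&=\frac{2\pi}\Lambda\Bigl[\ln\frac{2\Lambda}\pi+o(1)\Bigr].\label{eq:stem}
\end{align}

\subsection{Triangles}

Let $S,S'$ cross $T$ at positions $a,a'$ and angles $\varphi,\varphi'$. Put $\sigma'=\sin\varphi'$ and $\tau=|\sin(\varphi-\varphi')|$. Let $v$ be at height $h$ above the axis, and let the lower ends of $S,S'$ be at depths $k,k'$. Then $|a-a'|=h\tau/(\sigma\sigma')$, and the triangle has perimeter $h(\sigma+\sigma'+\tau)/(\sigma\sigma')$. Let $\Gamma$ be the measure of the sticks that miss $T$ but meet one of the two half-sticks descending from $v$.

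Apply \eqref{eq:nu} to both $S$ and $S'$. The factor $2$ for the side of the axis cancels the factor $1/2$ for the order of the pair. Two further symmetries allow us to assume $\sigma'\le\sigma$ and $\varphi'\le\pi/2$, which cancels the factor $1/4$ in $(\lambda/2)^2$. Thus
\begin{equation}\label{eq:Pt}
e^\lambda P_{\rm t}=\lambda^2\int W e^{-\Gamma}\,da\,d\varphi\,d\varphi'\,dh\,dk\,dk',\qquad
W=\frac{h\tau(\sigma+\sigma'+\tau)}{(\sigma\sigma')^2}\le\frac{8h}{\sigma'^2}.
\end{equation}
The domain is further restricted by $0<a,a'<1$, $h+k<\sigma$ and $h+k'<\sigma'$.

\emph{Domination.} Consider a segment that runs from the axis to height $y$ at angle $\varphi$. By \eqref{eq:g0}, the sticks that meet it and miss the axis have measure
\begin{equation}\label{eq:M}
M(\varphi,y)=\frac{\lambda y^2}4\Bigl[\frac{(\pi-2\varphi)\cos\varphi}\sigma+3+2\ln\frac\sigma y\Bigr].
\end{equation}
This is always at least $\lambda y^2/2$. For $y\le\lambda^{-1/4}$ it is at least $c\lambda y^2(\Lambda+1/\sigma)$: use the logarithm if $\sigma\ge1/\Lambda$, and the first term otherwise. Sticks above and below the axis are distinct, so
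\[
\Gamma\ge M(\varphi',h)+\max\{M(\varphi,k),M(\varphi',k')\}.
\]
Since $h<\sigma'$, the integral of $W$ is bounded. The region $\max\{h,k,k'\}>\lambda^{-1/4}$ therefore contributes $O(\lambda^2e^{-\sqrt\lambda/2})$.

In the remaining region, substitute $\varphi'=\pi z/\Lambda$ and $(h,k,k')=y_0(\xi,\zeta,\zeta')$, where $y_0=2(\lambda\Lambda)^{-1/2}$. This gives
\begin{equation}\label{eq:scaled}
\Lambda e^\lambda P_{\rm t}=\frac{16}\pi\int\omega\,\frac{\xi}{z^2}\,e^{-\Gamma}\,da\,d\varphi\,dz\,d\xi\,d\zeta\,d\zeta'+o(1),
\end{equation}
where $\omega=W\varphi'^2/h$ is bounded and tends to $2$ pointwise. Moreover,
\[
\Gamma\ge c\bigl[(\xi^2+\zeta'^2)(1+1/z)+\zeta^2\bigr].
\]
Integrating the resulting majorant over $\xi,\zeta,\zeta'$ gives $Cz^{-1/2}(1+z)^{-3/2}$, which is integrable. Hence dominated convergence applies.

\emph{Pointwise limit.} Fix $a\in(0,1)$, $\varphi\in(0,\pi)$ and the scaled variables. The restrictions on the domain hold for large $\lambda$. By \eqref{eq:g}, the sticks counted in $\Gamma$ that meet the axis have measure $O(\lambda y_0^2)=o(1)$. We consider only sticks that miss the axis from now on.

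For a height $y=y_0\chi$ with $\chi$ fixed, equation \eqref{eq:M} gives
\[
M(\varphi,y)\to\chi^2,\qquad M(\varphi',y)\to\chi^2(1+1/z).
\]
Call a stick \emph{flat} if its direction satisfies $\sin\theta\le1/\Lambda$. A segment of fixed angle $\varphi$ and height $y$ is met by non-flat sticks of measure $O(\lambda y^2\ln\Lambda)=o(1)$. Its flat sticks therefore have measure $\chi^2+o(1)$.

Next, take two segments that join the axis to height $y$ inside a rectangle of height $y$ and width $O(\Lambda y)$. A stick that meets exactly one of them must have an end in the rectangle or cross its top side. The flat sticks with an end in the rectangle have measure $O(\lambda\cdot\Lambda y^2\cdot\Lambda^{-1})=o(1)$. A stick crossing the top side misses the axis with probability at most $y/\sin\theta$. By \eqref{eq:nu}, the flat sticks of this second kind obey the same bound.

Thus, up to sets of measure $o(1)$, the flat sticks that meet a piece of $S$ or $S'$ of height $y$ are those that meet the vertical segment of height $y$ at $a$. These sets are nested in $y$. It also follows that the non-flat sticks meeting the piece of $S'$ have measure $\chi^2/z+o(1)$. Adding the contributions from above and below the axis, we find
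\[
\Gamma\to\xi^2(1+1/z)+\max\{\zeta,\zeta'\}^2+\zeta'^2/z .
\]

\emph{Integration.} The integral over $\xi$ in \eqref{eq:scaled} is $z/(2(1+z))$. Splitting at $\zeta=\zeta'$ gives
\[
F(z)=\int_0^\infty\!\!\int_0^\infty e^{-\max\{\zeta,\zeta'\}^2-\zeta'^2/z}\,d\zeta\,d\zeta'=\frac z{2(1+z)}+\frac{\sqrt z}2\arctan\frac1{\sqrt z}.
\]
The integrals over $a$ and $\varphi$ give a factor $\pi$. Therefore
\begin{equation}\label{eq:tri}
\Lambda e^\lambda P_{\rm t}\to16\int_0^\infty\frac{F(z)\,dz}{z(1+z)}=16\Bigl(\frac12+\frac{\pi^2}8\Bigr)=8+2\pi^2 .
\end{equation}
Lemma~\ref{lem:red}, together with \eqref{eq:stem} and \eqref{eq:tri}, proves \eqref{eq:r2} and \eqref{eq:r3}. This completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}\label{sec:con}

The inward walk algorithm identifies the backbone exactly while visiting a fraction $O(1/\lambda)$ of the edges, and its expected running time is of optimal order. For dense networks, we have proved that (i) the sticks outside the percolation cluster are almost all isolated; (ii) the backbone has strength
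\[
P_{\rm b}=1-\frac2\lambda+e^{-\lambda}\Bigl[1-\frac{2\pi\ln\ln\lambda+\kappa+o(1)}{\ln\lambda}\Bigr].
\]
The correction is exponentially small, which explains the observations of Refs.~\cite{AET,TAEU}. It is nevertheless of larger order than the last term, $2e^{-\lambda}/\lambda$, of the estimate \eqref{eq:Pa}. The reason is that a stick with few crossings shields the sticks that cross it, so their adjacent edges are unusually long. Repeated removal of simplest dead ends reduces the error only by a factor of order $\ln\ln\lambda$.

Both gains are asymptotic in the density. The constants in Theorem~\ref{th:alg} are not optimized, and no improvement is claimed near the percolation threshold. The expansions \eqref{eq:r2} and \eqref{eq:r3} are on a logarithmic scale and should not be read as numerical fits at moderate densities. The integrals \eqref{eq:Ps} and \eqref{eq:Pt} are more precise: by Lemma~\ref{lem:red}, they give both differences with relative error $\lambda^{-1+o(1)}$.

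\begin{thebibliography}{99}
\bibitem{Stauffer} Stauffer D and Aharony A 1994 \emph{Introduction to percolation theory} 2nd ed (London: Taylor \& Francis)
\bibitem{Li} Li C and Chou T W 2007 \emph{J. Phys. A: Math. Theor.} \textbf{40} 14679
\bibitem{Tarjan} Tarjan R 1972 \emph{SIAM J. Comput.} \textbf{1} 146--160
\bibitem{Roux} Roux S and Hansen A 1987 \emph{J. Phys. A: Math. Gen.} \textbf{20} L1281--L1285
\bibitem{Grassberger} Grassberger P 1992 \emph{J. Phys. A: Math. Gen.} \textbf{25} 5475--5484
\bibitem{Moukarzel} Moukarzel C 1998 \emph{Int. J. Mod. Phys. C} \textbf{9} 887--895
\bibitem{Yin} Yin W G and Tao R 2003 \emph{Int. J. Mod. Phys. C} \textbf{14} 1427--1437
\bibitem{AET} Akhunzhanov R K, Eserkepov A V and Tarasevich Y Y 2020 arXiv:2011.03267
\bibitem{TAEU} Tarasevich Y Y, Akhunzhanov R K, Eserkepov A V and Ulyanov M V 2021 arXiv:2103.05208
\bibitem{Kumar} Kumar A, Vidhyadhiraja N S and Kulkarni G U 2017 \emph{J. Appl. Phys.} \textbf{122} 045101
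\bibitem{Penrose91} Penrose M D 1991 \emph{Adv. Appl. Probab.} \textbf{23} 536--556
\bibitem{Alexander} Alexander K S 1993 \emph{Probab. Theory Relat. Fields} \textbf{97} 35--63
\bibitem{Roy} Roy R and Tanemura H 2003 arXiv:math/0312480
\bibitem{Karp} Karp R M and Tarjan R E 1980 \emph{J. Algorithms} \textbf{1} 374--393
\bibitem{Penrose03} Penrose M 2003 \emph{Random geometric graphs} (Oxford: Oxford University Press)
\bibitem{Last} Last G and Penrose M 2017 \emph{Lectures on the Poisson process} (Cambridge: Cambridge University Press)
\bibitem{Diestel} Diestel R 2017 \emph{Graph theory} 5th ed (Berlin: Springer)
\bibitem{Kesten} Kesten H 1982 \emph{Percolation theory for mathematicians} (Boston: Birkh\"auser)
\end{thebibliography}

\end{document}
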